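# A one-page proof of the k-SUM lower bounds for exact-weight subgraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abboud and Lewi reduced k-SUM to finding a subgraph of exact weight, for four kinds of pattern: an arbitrary k-vertex graph, a matching, a star and a path. We obtain all four results from one construction. The input numbers are written into tables, each number into two adjacent cells, and each pattern then needs one formula for the table addresses. The proof uses no load balancing, self-reduction, prime numbers or outside results. It produces a single graph and loses only constant factors.

## 1. The theorem

Fix $k\ge3$. Hidden constants may depend on $k$.

In **k-SUM** we are given nonempty lists $L_1,\dots,L_k$, each of at most $n$ integers in $[-U,U]$. We must decide whether there is a *solution*, that is, a choice of $x_i\in L_i$ with $x_1+\dots+x_k=0$.

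In **Exact-Weight-$H$** we are given a simple graph with integer edge weights and a target $t$. We must decide whether the graph contains a copy of $H$, not necessarily induced, of total weight $t$.

As in [AL13], the pattern $H$ has no isolated vertices and algorithms may be randomized. Arithmetic on $O(\log(nU))$-bit integers takes unit time. Section 4 covers other conventions.

Consider the following pairs $(H,\gamma)$.

| | Pattern $H$ | $\gamma$ |
|---|---|---|
| (a) | any pattern on $k$ vertices | $1$ |
| (b) | the matching with $k$ edges | $1/2$ |
| (c) | the star with $k$ edges | $1-1/k$ |
| (d) | the path on $k-1$ vertices | $1$ |

The main theorem of Abboud and Lewi is the following.

**Theorem 1** ([AL13, Section 1.1]). *Suppose that k-SUM cannot be solved in time $O(n^{\lceil k/2\rceil-\varepsilon})$ for any $\varepsilon>0$. Then, in each of the cases (a)–(d), Exact-Weight-$H$ on graphs with $n^\gamma$ vertices cannot be solved in time $O(n^{\lceil k/2\rceil-\delta})$ for any $\delta>0$.*

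We prove it through the following more precise statement.

**Theorem 2.** *In each of the cases (a)–(d), given a k-SUM instance, we can sample in $O(n)$ time a target $t$ and a description of a weighted graph $G$ with these properties.*

1. *$G$ has $O(n^\gamma)$ vertices and weights of magnitude $O(U)$. Any entry of its weighted adjacency matrix or adjacency lists can be computed in $O(1)$ time.*
2. *If the instance has a solution, then with probability at least $1/2$ the graph $G$ has a copy of $H$ of weight $t$.*
3. *If the instance has no solution, then $G$ has no such copy.*

The hypothesis of Theorem 1 was recently refuted for polynomially bounded integers, first for $k=3$ [AV26] and then for every odd $k$ [CIMY26]. To my knowledge it is open for even $k$. We do not use these results. Theorem 2 is meaningful for every $k$: for any $\alpha$, it turns an $O(N^\alpha)$ algorithm for $N$-vertex graphs into an $O(n+n^{\gamma\alpha})$ algorithm for k-SUM.

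## 2. Previous proofs and what is new

The proof in [AL13] consists of four separate reductions to a partite problem with vertex and edge weights, followed by a reduction from that problem to Exact-Weight-$H$. Cases (a) and (b) are easy. The other two cases each have their own machinery, which later work has simplified.

* **The star** uses a self-reduction from k-SUM to many smaller instances. Abboud and Lewi obtain it by hashing with a load-balancing guarantee. Lincoln, Vassilevska Williams, Wang and Williams [LVWW16] give a deterministic self-reduction, using sorted blocks and a domination lemma. Its application to the 3-star is noted in [FKP24].
* **The path** uses a reduction to Convolution-k-SUM that generalizes Pătraşcu's reduction for $k=3$ [Pat10]. It hashes into buckets, discards overloaded buckets, and enumerates all tuples of positions in the buckets and all carries. The final time estimate in [AL13, Appendix C] is carried out only for odd $k$. For $k=3$, Kopelowitz, Pettie and Porat [KPP16] reduced the overhead to $O(\log n)$. Chan and He [CH20] simplified and derandomized the reduction by hashing modulo primes.

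I know of no later proof of the whole theorem. The simplest one I can assemble from the literature keeps the outline of [AL13], uses [LVWW16] for the star, and adapts the prime hashing of [CH20] for the path. The present proof simplifies that combination in three ways.

1. **The self-reduction is gone.** The star reads the same tables as the path. Its "buckets" are residue classes of table addresses, so they have equal sizes automatically.
2. **The hashing is one elementary union bound.** Writing each number into two adjacent cells makes the addresses of a solution telescope to exactly zero. No carries are enumerated and no prime-counting estimate is needed. The tables have length $O(n)$ whatever $U$ is. We may also choose that length freely, which makes the star immediate.
3. **Correctness is proved once for all patterns.** In our graph, *any* $|E(H)|$ edges of total weight $t$ yield a solution, however they are arranged. Thus there is no intermediate partite problem and no separate converse for each pattern.

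Several ingredients are known. The hash function is of the multiply-and-shift type [Die96], used for 3SUM in [BDP08, Pat10]. The lemma below is a reduction to a cyclic version of Pătraşcu's convolution problem, and isolating a solution by hashing is a standard idea. The encodings (a), (b) and (d), and the use of the star's centre to select a subproblem, come from [AL13]. Marking types by large offsets is folklore; see, for example, [GO95].

## 3. The proof

Write $[p]=\{0,\dots,p-1\}$. Round $U$ up to a power of two. Let $b$ be the least power of two with $b^k\ge10kn$, and put
$$q=b^k=\Theta(n).$$

### Step 1. Write the lists into tables

Let $R=2U$, choose $a\in[qR]$ uniformly at random, and put $\theta=a/R$. For each $i$, create a table $T_i$ indexed by $\mathbb Z_q$ and fill it with an arbitrary element of $L_i$. Then write each $x\in L_i$ into the two cells
$$\lfloor\theta x\rfloor\quad\text{and}\quad\lfloor\theta x\rfloor+1\pmod q$$
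of $T_i$, overwriting their contents. This takes $O(n)$ time, and every entry of $T_i$ belongs to $L_i$.

**Lemma.** *If the instance has a solution, then with probability at least $1/2$ there are addresses $r_1,\dots,r_k$ such that*
$$r_1+\dots+r_k\equiv0\pmod q\qquad\text{and}\qquad T_1[r_1]+\dots+T_k[r_k]=0.$$

*Proof.* Fix a solution $x_1,\dots,x_k$, and let $s_i=x_1+\dots+x_i$, so that $s_0=s_k=0$. Put
$$r_i=\lfloor\theta s_i\rfloor-\lfloor\theta s_{i-1}\rfloor .$$
The sum of the $r_i$ telescopes to $0$. Since $s_i=s_{i-1}+x_i$, the address $r_i$ equals $\lfloor\theta x_i\rfloor$ or $\lfloor\theta x_i\rfloor+1$. So $x_i$ was written into cell $r_i$ of $T_i$, and it remains to bound the probability that it was overwritten.

Suppose that $x'\ne x_i$ in $L_i$ is written into the same cell, and let $d=x'-x_i$. Modulo $q$, both $\theta x'$ and $\theta x_i$ are within $1$ of $r_i$. Hence $ad$ is within $2R$ of a multiple of $qR$.

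Now $ad\bmod qR$ is uniform over the $qR/g$ multiples of $g=\gcd(d,qR)$, and $g\le|d|\le R$. So this event has probability at most
$$\frac{4R/g+1}{qR/g}\le\frac5q .$$
There are at most $kn$ pairs $(i,x')$, and $5kn/q\le1/2$. ∎

### Step 2. Express the addresses through vertex labels

We give each vertex $v$ of $H$ a set $Y_v$ of $O(n^\gamma)$ labels. We then define addresses $\rho_1,\dots,\rho_k\in\mathbb Z_q$ as functions of one label per vertex, with two properties.

* **Local:** each $\rho_i$ depends only on the labels at the ends of one edge of $H$. Fix such an edge and call it $e(i)$.
* **Onto:** every $(r_1,\dots,r_k)\in[q]^k$ whose sum is divisible by $q$ equals $(\rho_1,\dots,\rho_k)$ for some choice of labels.

**(a) Any pattern on vertices $1,\dots,k$.** Vertex $i$ has a label $y_i\in[q]$, and
$$\rho_i=y_i .$$
Any edge at vertex $i$ serves as $e(i)$. To reach $r$, take $y_i=r_i$.

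**(b) The matching.** Let $p=\lceil\sqrt q\rceil$. The ends of the $i$-th edge have labels $y_i,z_i\in[p]$, and
$$\rho_i=py_i+z_i .$$
To reach $r$, divide each $r_i$ by $p$ with remainder.

**(c) The star.** Leaf $i$ has a label $y_i\in[b^{k-1}]$. The centre has a label $(c_1,\dots,c_k)\in[b]^k$ whose sum is divisible by $b$. The first $k-1$ coordinates determine the last, so every vertex has exactly $b^{k-1}=q^{1-1/k}$ labels. Put
$$\rho_i=by_i+c_i .$$
To reach $r$, divide each $r_i$ by $b$ with remainder. Since $b$ divides $q$, the remainders have sum divisible by $b$ and form a valid label for the centre.

**(d) The path on vertices $1,\dots,k-1$.** Vertex $i$ has a label $y_i\in\mathbb Z_q$. With the convention $y_0=y_k=0$, put
$$\rho_i=y_i-y_{i-1}.$$
For $1<i<k$, the edge $e(i)$ is $\{i-1,i\}$. The first edge serves as $e(1)$ and the last as $e(k)$. To reach $r$, take $y_i=r_1+\dots+r_i \bmod q$. This agrees with $y_k=0$ because $q$ divides the sum of all the $r_i$.

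### Step 3. Build the graph

Let $e_0,\dots,e_{m-1}$ be the edges of $H$. Put $W=mkU+1$ and $t=(2^m-1)W$.

The vertex set of $G$ is the disjoint union of the sets $Y_v$. For each edge $e_j=uv$, join every $y\in Y_u$ to every $z\in Y_v$ by an edge of *type* $j$ and weight
$$2^jW+\sum_{i:\;e(i)=e_j}T_i[\rho_i(y,z)].$$
This is well defined by locality. Call the sum over $i$ the *payload* of the edge.

The graph is a union of $m$ complete bipartite graphs, and each weight needs at most $k$ table lookups. This gives property 1 of Theorem 2.

*Property 2.* Suppose that the addresses of the Lemma exist. By the onto property, some choice of labels produces them. These labels span a copy of $H$ with one edge of each type. Its weight is $t+\sum_iT_i[r_i]=t$.

*Property 3.* Suppose that some $m$ edges of $G$, of types $j_1,\dots,j_m$, have total weight $t$. Their total payload is then a multiple of $W$. It has magnitude at most $mkU<W$, so it is $0$. Therefore
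$$2^{j_1}+\dots+2^{j_m}=2^m-1 .$$
The types must be distinct. Otherwise, repeatedly merging two equal powers would give a binary expansion of $2^m-1$ with fewer than $m$ ones.

So each type occurs exactly once, and the total payload is a sum of exactly one entry from each table. These entries form a solution. This proves Theorem 2. ∎

### Proof of Theorem 1

Suppose that Exact-Weight-$H$ on $n^\gamma$ vertices can be solved in time $O(n^{\lceil k/2\rceil-\delta})$. We may assume that $\delta\le1$ and that the error probability is at most $1/10$.

Run this algorithm on $G$, which has $(O(n))^\gamma$ vertices, and compute each entry of its input only when it is read. The total time is
$$O(n+n^{\lceil k/2\rceil-\delta})=O(n^{\lceil k/2\rceil-\delta}).$$
We accept a yes-instance with probability at least $9/20$ and a no-instance with probability at most $1/10$. So $O(\log n)$ independent repetitions solve k-SUM with high probability, contradicting the hypothesis. ∎

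Computing entries on demand matters only in cases (a) and (d) with $k\in\{3,4\}$. In all other cases, writing out $G$ takes polynomially less than $n^{\lceil k/2\rceil}$ time.

## 4. Remarks on conventions

**Randomness.** In [AL13], the reductions for (c) and (d) are randomized, while those for (a) and (b) are deterministic. The same holds here. In (a) and (b) the addresses range over all of $\mathbb Z_q^k$, so Step 1 can be replaced by copying $L_i$ into $T_i$ and padding with repetitions.

**One set instead of k lists.** We used the list version of k-SUM, as [AL13] does. To look for $k$ distinct elements of a single set, put each element into one uniformly random list, rejecting if a list is empty. This creates no false solution and preserves a given solution with probability $k!/k^k$.

**Counting bits.** Abboud and Lewi also measure input size as the number of integers or vertices times the bit length $B$. Theorem 1 holds under this convention too. Let $K=\lceil k/2\rceil\ge2$. The algorithm above then takes $n^{K-\delta}(B\log n)^{O(1)}$ time, which suffices when $B\le n^\eta$ for a small constant $\eta>0$. When $B>n^\eta$, ordinary meet-in-the-middle takes $O(n^KB\log n)$ time, which is already $O((nB)^{K-\varepsilon})$ for some $\varepsilon>0$.
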